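# Nodal domain counts of the eigenfunctions of ray-splitting rough billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact eigenfunctions $\Psi_N$ of half-circular rough billiards with a dielectric insert of refraction index $\eta$. Measurements on 30 levels suggested that such billiards are ergodic and that the number of nodal domains obeys the universal law $\aleph_N/N\to0.062$. We prove that, for every wall and almost every $\eta>1$, a positive fraction of the eigenfunctions is trapped in the insert. This fraction is about 5.7% for the dimensions of the experiment. For walls whose point nearest to the insert is a reentrant corner, we determine the nodal count at large $\eta$. Apart from an arbitrarily small fraction of the levels, $\aleph_N/N$ is arbitrarily close to an explicit function of the angular momentum. This function takes all values between 0 and 0.086, so there is no universal limit. The variance is of order $N^2$, and the limiting distribution of areas has exponent $\tau=4$. For almost every $\eta>1$ we also prove $\aleph_N\ge cN$ for a positive fraction of the levels, when the billiard is cut by a straight wall near the insert.

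---

Blum, Gnutzmann and Smilansky [1] proposed to distinguish regular from chaotic billiards by the number $\aleph_N$ of nodal domains, the connected components of $\{\Psi_N\ne0\}$. For chaotic systems the percolation model of Bogomolny and Schmit [2] predicts $\aleph_N/N\to0.0624$, a variance $0.05N$, and an area distribution with exponent $\tau=187/91$. Nazarov and Sodin [3] proved that a limit exists for Gaussian random waves. Its numerical value is close to 0.059 [4], and an explicit lower bound is given in [5].

Much less is known for the eigenfunctions of a fixed system. Counts of order $N$ are known for separable and some other integrable billiards [1,6] and on tori [7]. A bound of the corresponding order holds for sums of distorted plane waves on open surfaces [8]. For dispersing billiards $\aleph_N\to\infty$ along almost all levels [9], and logarithmic bounds hold on some closed surfaces [10].

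Hul, Savytskyy, Tymoshchuk, Bauch and Sirko [11] tested the predictions of [2] in a rough microwave billiard with a Teflon insert. From 30 levels with $215\le N\le415$ they extrapolated $\aleph_N/N\simeq0.063\pm0.023$. Their data suggested that ray splitting leaves the statistics unchanged.

In this paper we treat the limit $N\to\infty$ rigorously for billiards of this type and show that the universal law fails in general. To our knowledge, Theorems 2 and 3 below are the first bounds of order $N$, along a positive fraction of the spectrum, for non-integrable billiards.

Several of the ideas we use are known. Quasimodes trapped by total internal reflection are classical [12]. We turn them into eigenfunctions by following the eigenvalues as a parameter varies, as Hassell [13] and Gomes [14] did in other billiards. The opening of nodal crossings by a small perturbation goes back to Stern and Lewy (see [15]). It underlies [2] and was applied to perturbed separable systems in [16,17]. The new step is to control the signs of the exponentially weak wave that returns from the rough wall.

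We take the radius of the insert as the unit of length. The billiard is $\Omega=\{0<\theta<\pi,\ r<R(\theta)\}$, where $R$ is Lipschitz and $R_1=\min R>1$. Its rough wall is denoted by $\Gamma$. The wave functions satisfy

$$L\Psi:=(\Delta+k^2n^2)\Psi=0,\qquad \Psi|_{\partial\Omega}=0,\tag{1}$$

with $n=\eta>1$ for $r<1$ and $n=1$ for $r>1$. They are normalized with the weight $n^2$. We extend them by odd reflection in the diameter to the doubled billiard.

Put $\kappa=\eta k$, and let $\mathcal A$ be the area outside the insert. Weyl's law reads

$$N\sim\frac{\kappa_N^2}{8p},\qquad p=\frac{\pi\eta^2/2}{\pi\eta^2/2+\mathcal A}.\tag{2}$$

Throughout, $k$ is large. The positive constants $c,C$ do not depend on the level. They may depend on $\eta$ unless we say otherwise. Standard facts on Bessel functions are taken from [18].

For $r<R_1$ we expand

$$\Psi=\sum_{l\ge1}f_l(r)\sin l\theta,\qquad f_l=a_lJ_l(\kappa r)\ \text{ for } r\le1.\tag{3}$$

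Outside the insert, $f=f_l$ solves $f_{zz}=(l^2-k^2r^2)f$ with $z=\log r$. Suppose that $l/(kr)$ exceeds a fixed number greater than 1 on an interval $I$. The maximum principle then gives, on compact subintervals of the interior of $I$,

$$|f|+|f'|\le Ce^{-cl}\|f\|_{L^2(I)}.\tag{4}$$

In each medium we also have Lommel's identity

$$\frac{d}{dr}\left[r^2f'^2+(k^2n^2r^2-l^2)f^2\right]=2k^2n^2rf^2.\tag{5}$$

We first consider ergodicity. Fix $\delta>0$ and a much smaller $\delta_1$, chosen below. Let $\varphi_{mj}$ and $k_{mj}$ be the modes and wave numbers of the separable billiard with the same insert and a circular wall of radius $R_*=1+\delta_1<R_1$. Here $m$ and $j$ are the angular and radial numbers, and the modes are extended by zero.

**Theorem 1.** *For every wall and almost every $\eta>1$, all but finitely many modes with $m\ge(1+\delta)k_{mj}$ correspond to levels $N$ of (1) such that*

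$$\|\Psi_N-\varphi_{mj}\|_{H^1}+|k_N-k_{mj}|\le e^{-ck_N},\qquad |k_{N\pm1}-k_N|\ge k_N^{-C}.\tag{6}$$

*The weight of these eigenfunctions outside the insert is $O(1/k_N)$. Among all levels, those with $s=m/\kappa_N$ in an interval $I\subset[(1+\delta)/\eta,1]$ have density*

$$\frac{4p}{\pi}\int_I\sqrt{1-s^2}\,ds.\tag{7}$$

We call these levels *trapped*. As $\delta\to0$ their total density tends to

$$\frac{2p}{\pi}\left(\arccos\eta^{-1}-\eta^{-1}\sqrt{1-\eta^{-2}}\right).$$

In [11] the index is $1.425\pm0.002$, and the radii of the insert and the cavity are 8.465 cm and about 20 cm. This gives $p\simeq0.307$ and a density of about 0.057. Hence Shnirelman ergodicity fails in that cavity for almost every index in the measured range. The quantum ergodicity theorem of [19] does not apply, since its hypothesis of ergodic ray dynamics is violated by total reflection.

*Proof.* Restrict $t=\log\eta^2$ to a compact subinterval of $(0,\infty)$. Let $\mu$ be the weight of an eigenfunction outside the insert. In both billiards the Hellmann–Feynman formula gives $d\log k^2/dt=\mu-1$ for almost every $t$. So each wave number decreases and changes by a bounded factor.

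Fix $(m,j)$ with $k_{mj}\asymp X$, and work on the interval of $t$ where $m\ge(1+\delta)k_{mj}$. Call a separable mode *deep* if its angular number is at least $1+2\delta_1$ times its wave number.

(i) *One deep mode.* On $[1,R_*]$ its radial function is proportional to the solution $h_m$ with $h_m(1)=1$ and $h_m(R_*)=0$. This solution is positive and decreasing. Therefore $\kappa$ lies between the $j$th zeros of $J_m'$ and $J_m$. It follows that deep modes with the same $m$ are separated by a constant, and that

$$\pi j=\kappa\left(\sqrt{1-s^2}-s\arccos s\right)+O(1).$$

The Jacobian of $(\kappa,s)\mapsto(m,j)$ is thus $\kappa\sqrt{1-s^2}/\pi$. Together with (2) and (6), this yields (7).

Integrating (5) over both media shows that the radial function of $\varphi_{mj}$ has modulus $\asymp1$ at $r=1$, and that

$$\mu_{mj}=\frac{2}{\eta^2-1}\int_1^{R_*}h_m^2\,r\,dr+O(e^{-cX}).\tag{8}$$

Comparison with constant coefficients gives $c/X\le\mu_{mj}\le C/X$ for our fixed mode, with $C$ independent of $\delta_1$.

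(ii) *Two deep modes.* Suppose that $(l,j')$ is deep, $l>m$, and the two values of $\log k^2$ differ by at most $X^{-8}$. The coefficients of the two outer equations satisfy $q_l\ge q_m+1$. Hence $v=h_m-h_l\ge0$ and $-v_{zz}+q_mv\ge h_l$. On $0<z<1/X$ we have $h_l\ge c$. Testing against a bump function on this interval gives $\int_0^{1/X}v\,dz\ge cX^{-3}$. By (8), $\mu_{mj}-\mu_{lj'}\ge cX^{-3}$. For $l<m$ the roles are exchanged.

Such a near-coincidence therefore occurs on at most one interval of $t$, of length $O(X^{-5})$. Let $\mathcal B$ be the union of these intervals over the $O(X^2)$ relevant modes. Its measure is $O(X^{-3})$.

(iii) *Nearby levels of the rough billiard.* Let $t\notin\mathcal B$ and $w=X^{-9}$, and suppose that $|\log k_N^2-\log k_{mj}^2|<w$. Take a radial cutoff $\chi$ that passes from 1 to 0 in the middle third of $(1,R_*)$.

Multiply by $\chi$ the part of (3) with $l>(1+3\delta_1)k$. By (4), the result solves the separable problem up to $O(e^{-cX})$. By (i) and (ii), it equals $c_N\varphi_{mj}+O(e^{-cX})$, where $c_N=\langle\Psi_N,\chi\varphi_{mj}\rangle$.

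For the remaining $l$, use the variable $k\log r\in[0,\delta_1^{-1/2}]$. The outer equation becomes $f''=(q+O(1/k))f$ with a constant $q\in[-1,7\delta_1]$. Solving it, and using (5) inside the insert, we obtain

$$\int_1^{R_*}f_l^2\,r\,dr\ \ge\ \frac{c}{k\sqrt{\delta_1}}\left(f_l(1)^2+\frac{f_l'(1)^2}{k^2}\right)\ \ge\ \frac{c}{k\sqrt{\delta_1}}\int_0^1f_l^2\,r\,dr,$$

with an absolute constant $c$. We choose $\delta_1$ so small that the outer weight of each such harmonic is at least $3\mu_{mj}$ times its inner weight.

Let $Q_N$ be the total inner weight of these harmonics. Up to $O(e^{-cX})$,

$$1-\mu_N=c_N^2(1-\mu_{mj})+Q_N,\qquad \mu_N\ge c_N^2\mu_{mj}+3\mu_{mj}Q_N.$$

Eliminating $Q_N$ gives $\mu_N-\mu_{mj}\ge\mu_{mj}(1-c_N^2)-O(e^{-cX})$.

Let $n_w$ be the number of levels in the window. Since $\chi\varphi_{mj}$ is a quasimode with exponentially small error, $n_w\ge1$. Bessel's inequality $\sum c_N^2\le1$ now implies

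$$\sum_{\rm window}(\mu_N-\mu_{mj})\ge\frac cX(n_w-1)-O(e^{-cX}).\tag{9}$$

(iv) *Integration over $t$.* Truncate each difference $\log k_N^2-\log k_{mj}^2$ to $[-w,w]$, and sum over $N\le CX^2$. The sum is Lipschitz in $t$ and is $O(X^2w)$. Its derivative is the left side of (9) almost everywhere.

Integrate over the $O(X^2)$ intervals complementary to $\mathcal B$. This shows that $n_w\ge2$ on a subset of measure $O(X^5w)=O(X^{-4})$. The exceptional measures are summable over the $O(X^2)$ modes and over dyadic $X$. By the Borel–Cantelli lemma, for almost every $t$ we have $n_w=1$ with finitely many exceptions. Expanding $\chi\varphi_{mj}$ in eigenfunctions gives (6). ∎

We now turn to the number of nodal domains. We say that the wall has a *tooth* if some point $P\in\Gamma$ with $|P|=R_1$ is the vertex of a circular sector of opening greater than $\pi$ contained in the doubled billiard.

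Any reentrant corner nearest to the centre is a tooth. The walls $R=R_0+\sum_m a_m\sin(m\theta+\phi_m)$ of [11] have a tooth whenever the minimum of $R$ is attained at $\theta=0$ with $R'(0)>0$. This holds on a nonempty open set of coefficients, for example near those with all $a_m>0$ and all $\phi_m$ equal and slightly greater than $-\pi/2$.

Let $D(x)$ be the distance from $x$ to the nearest odd integer, and define

$$F(s)=\frac{4s}{\pi}\int_s^1b\,D(1/b)\,dr,\qquad b=\sqrt{1-s^2/r^2}.\tag{10}$$

**Theorem 2.** *Suppose that the wall has a tooth, and let $\epsilon>0$. There is $\eta_0$, depending only on $\epsilon$, $R_1$ and the sector, with the following property. For almost every $\eta>\eta_0$ and all but finitely many trapped levels with $\epsilon\le s\le1-\epsilon$, the number $\aleph_N^{\rm in}$ of nodal domains meeting the insert satisfies*

$$\left|8\aleph_N^{\rm in}/\kappa_N^2-F(s)\right|\le\epsilon.\tag{11}$$

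*If $\eta_0$ is increased, depending also on $\mathcal A$, then*

$$\left|\aleph_N/N-F(s)\right|\le\epsilon\tag{12}$$

*for a set of levels of density at least $1-\epsilon$.*

Thus, as $N\to\infty$ and then $\eta\to\infty$ outside a null set, $\aleph_N/N$ is distributed as $F(s)$, where $s$ has the density $(4/\pi)\sqrt{1-s^2}$ on $(0,1)$. This law does not depend on the wall.

The function $F$ is continuous, is positive on $(0,1)$, and vanishes at both ends. For $s\le\sqrt3/2$, splitting the integral at $b=1/2$ gives

$$F(s)=\frac{4s}{\pi}\left[1-\sqrt{1-s^2}+s\arccos s-c_*s\right],\qquad c_*=\frac1{\sqrt3}+\frac\pi6-\int_0^{1/2}\frac{b^2D(1/b)}{(1-b^2)^{3/2}}\,db.\tag{13}$$

The last integral is elementary wherever $D$ is linear. The range $b\ge1/5$ contributes $0.0309$, and the rest less than $0.0028$. Hence $0.086<F(3/5)<0.089$. In one fixed billiard with large $\eta$, a positive fraction of the levels therefore has $\aleph_N/N>0.08$, and another positive fraction has $\aleph_N/N<0.01$.

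Linear growth does not require a large index.

**Theorem 3.** *Take any Lipschitz wall with $R\ge R_0$, and keep only the part of the billiard with $r\cos\theta<d$. Suppose that $d>1$ is irrational and $d_*:=2d-1<R_0$. For almost every $\eta>d_*$ and every compact interval $I\subset(d_*/\eta,1)$, all but finitely many trapped levels with $s\in I$ satisfy $\aleph_N\ge cN$.*

These levels have positive density by (7). For the index of Teflon and the radii of [11], the condition holds for $1<d<1.21$.

The proofs use four lemmas. Fix a trapped level. Let $\Pi$ restrict a function to the insert and project it onto the harmonic $\sin m\theta$. We use the same symbol for the corresponding part of $Lu$.

**Lemma 1.** *Suppose that $u\in H^1(\Omega)$ has Lipschitz boundary values vanishing on the diameter. Suppose also that its $m$th harmonic in $r<R_*$ is a multiple of $J_m(kr)$, possibly zero. Then*

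$$\|u\|_{H^1}\le k^C\left(\|Lu-\Pi Lu\|_{H^{-1}}+\|u\|_{{\rm Lip}(\Gamma)}\right).\tag{14}$$

*Proof.* Subtracting an extension supported in $r>R_*$, we may assume that $u$ vanishes on the boundary. Write $u=\alpha\Psi_N+v$ with $v\perp\Psi_N$. The gap in (6) gives $\|v\|_{H^1}\le k^C\|Lu\|_{H^{-1}}$. Since $\|\Pi\Psi_N\|\ge1/2$, we have $|\alpha|\le2\|\Pi u\|+2\|v\|$. Finally, $J_m(kr)$ grows exponentially on $(1,R_*)$. So $\Pi u$ and $\Pi Lu$ are $O(e^{-ck}\|u\|)$ and can be absorbed into the left side. ∎

Rescale $\Psi$ so that $a_m=1$. This changes its norm by at most a power of $k$, and step (i) gives $|J_m(\kappa)|\ge k^{-C}$. Inside the insert,

$$\Psi=J_m(\kappa r)\sin m\theta+g,\qquad g=\sum_{l\ne m}a_lJ_l(\kappa r)\sin l\theta.\tag{15}$$

For $1<r<R_1$ write $f_m=\beta Y_m(kr)+\beta'J_m(kr)$. The Wronskian at $r=1$ shows that $|\beta Y_m(k)|\le k^C$.

Put $\mathcal Y=Y_m(kr)\sin m\theta$. Define $G=\Psi-\beta\mathcal Y$ outside the insert and $G=g+\beta'J_m(kr)\sin m\theta$ inside. This function is $C^1$ across the interface. It satisfies $LG=\Pi LG$, and it equals $-\beta\mathcal Y$ on $\Gamma$. Thus Lemma 1 applies to $G$. In particular $\beta\ne0$, since otherwise $\Psi$ would vanish outside the insert.

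The next lemma says that a tooth returns low angular momenta to the insert. It is in the spirit of the principle that corners always scatter [20], but we need a bound that is uniform in the frequency.

**Lemma 2.** *Suppose that the wall has a tooth, and put $\zeta=|\beta Y_m(kR_1)|$. There are $c_0,C_0>0$, depending only on $R_1$ and the sector, such that for $m\ge C_0k$ and large $k$,*

$$\zeta\le e^{-c_0m},\qquad \sup_{r\le1}|f_l|\le\zeta e^{C_0k-c_0l}\ \ (l\ne m),\qquad |a_{l_0}|\ge\zeta e^{-C_0k}\ \text{ for some } l_0\le C_0k,\ l_0\ne m.\tag{16}$$

*Moreover, $\|G\|_{H^1}\le k^C\zeta$.*

*Proof.* For $m\ge2kR_1$ the function $|Y_m(kr)|$ decays exponentially on $(1,R_1)$, which gives the first bound. Since $|H_m^{(1)}|$ is decreasing, the boundary values of $G$ are $O(\zeta)$, with Lipschitz constant $O(m\zeta)$. Lemma 1 gives $\|G\|_{H^1}\le k^C\zeta$.

For $l\ge2kR_1$, $l\ne m$, apply Lemma 1 to $f_l\sin l\theta$, cut off in the middle of $(1,R_1)$. By (4), its $H^1$ norm in the insert is at most $k^C\zeta e^{-cl}$, with $c$ depending only on $R_1$. That norm controls $\sup_{r\le1}|f_l|$, so the second bound follows.

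For the third bound we use Vekua's transform [21]. In a domain star-shaped about $x_0$, it is a bijection between solutions $u$ of $(\Delta+k^2)u=0$ and harmonic functions $h$. Each of $|u(x)|$ and $|h(x)|$ is at most $Ce^{k|x-x_0|}$ times the supremum of the other on $[x_0,x]$. It therefore transfers the three-ball inequality from harmonic functions to $u$, with a loss $Ce^{Ck\varrho}$ on balls of radius $\varrho$.

Shrink the sector so that it stays away from the insert. Let $B_0$ be a small ball centred on its axis, and let $B_i$ be its image under the dilation by $\lambda^i$ about $P$. We claim that there are $\lambda$ and $\vartheta$ with $2\lambda\le\vartheta<1$ such that every solution with $|u|\le1$ in the sector satisfies

$$\sup_{B_{i+1}}|u|\le C_1e^{C_1k\lambda^i}\Big(\sup_{B_i}|u|\Big)^{\vartheta}.\tag{17}$$

All constants here are geometric.

By scaling it suffices to take $i=0$. The sector is star-shaped about the centre of $B_0$. Let $h$ be the Vekua transform of $u$ about that point. In a complex coordinate $z$, the holomorphic function $(z-P)\partial_zh$ is $O(e^{Ck})$ on a slightly smaller sector, of opening $\alpha>\pi$. It is $O(e^{Ck}\sup_{B_0}|u|)$ on the concentric ball of half the radius of $B_0$.

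On the convex hull of $B_0\cup B_1$, the harmonic measure of that ball is at least $c\lambda^{\pi/\alpha}$. Apply the two-constants theorem, integrate along segments, and transform back. This gives (17) with $\vartheta=c\lambda^{\pi/\alpha}$, which exceeds $2\lambda$ for small $\lambda$.

Elliptic estimates give $|G|\le k^C\zeta$ away from the insert, up to the wall. Apply (17) to $u=G/(k^C\zeta)$ and put $E_i=-\log\sup_{B_i}|u|$. Iteration yields

$$E_i\ge\vartheta^i(E_0-C_2k)-C_2.$$

Suppose that $E_0\ge(C_2+1)k$. Choose $i$ with $\lambda^i\asymp(\log k)/m$. Since $\vartheta>\lambda$ and $m<\eta k$, we get $E_i\ge k^c$.

On the other hand, let $M(t)$ be the supremum of $|G|$ within distance $t/m$ of $P$. The boundary values show that $M(t_0)\ge c\zeta$ for a constant $t_0$. Also $M\le k^C\zeta$. Hence $M(t+1)\le2M(t)$ for some $t_0\le t\le C\log k$.

Hölder continuity up to a Lipschitz boundary [22], applied at scale $1/m$, now provides a point $x'$ with $|G(x')|\ge c\zeta$. It lies within $C(\log k)/m$ of $P$, and at distance at least $c/m$ from the wall. A chain of $O(\log\log k)$ balls joins $B_i$ to $x'$. The three-ball inequality along this chain gives

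$$-\log|u(x')|\ge k^c(\log k)^{-C}-C\log k.$$

This contradicts $|G(x')|\ge c\zeta$. Therefore $E_0\le(C_2+1)k$.

A fixed chain of balls now gives $\sup_B|G|\ge\zeta e^{-C_3k}$ for a ball $B$ compactly contained in $1<r<R_1$. By (4), the harmonics with $l\ge C_4k$ contribute less than half of this if $C_4$ is large. Taking $C_0>C_4$, we find $l_0<C_4k\le m$ with $|f_{l_0}|\ge\zeta e^{-(C_3+1)k}$ at some radius in $(1,R_1)$. Gronwall's inequality bounds the Cauchy data of $f_{l_0}$ at $r=1$ from below by $\zeta e^{-C_5k}$. Since $|J_{l_0}|,|J_{l_0}'|\le1$, the third bound follows. None of $C_1,\dots,C_5$ depends on $\eta$. ∎

The following lemma converts such bounds into information about phases.

**Lemma 3.** *Let $A$ be holomorphic in a fixed complex neighbourhood of a rectangle $Q\subset\mathbb R^2$. Suppose that $|A|\le e^K$ there and $\max_Q|A|\ge e^{-K}$, with $K\ge1$. Divide $Q$ by a rectangular grid whose spacings are comparable to $h$, and group the cells into blocks of size $\Lambda\times\Lambda$.*

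*For every $\gamma>0$ there is $C'$, independent of $A$, $K$ and $h$, such that if $Kh\le1/C'$, all but a fraction $\gamma$ of the blocks are good. Here "good" means that, on the grid lines of the block, $|A|\ge e^{-C'K}$ and $\arg A$ varies by at most $\gamma$.*

*Proof.* Consider first one variable. Jensen's formula and the Borel–Carathéodory inequality give, near the interval, a factorization $A=e^B\prod(z-z_i)$. It has $O(K)$ factors, and $|{\rm Re}\,B|+|B'|=O(K)$. Thus $\int|\log|A||=O(K)$, and the total variation of $\arg A$ away from real zeros is $O(K)$.

Discard the $O(K)$ grid intervals within distance $h$ of a zero. On each remaining interval $\log|A|$ oscillates by $O(K)$. By Chebyshev's inequality, all but $O(K/\gamma'+\gamma'/h)$ intervals have $|A|\ge e^{-CK/\gamma'}$ and variation of $\arg A$ at most $\gamma'$.

Apply this to the two coordinate lines through a point where $|A|\ge e^{-K}$. All but a fraction $O(\gamma')$ of the grid lines then contain a point where $|A|\ge e^{-CK/\gamma'}$. Apply the one-variable statement again to each of these lines, with $CK/\gamma'$ in place of $K$. Taking $\gamma'$ a small multiple of $\gamma/\Lambda^2$ proves the lemma. ∎

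On an annulus compactly contained in $s<r<1$, the nodal lines of the first term of (15) form a checkerboard. Its *rows* are the circles $J_m(\kappa r)=0$, whose spacing is asymptotic to $\pi/(\kappa b)$. Its *columns* are the rays $\theta=\pi x/m$ with integer $x$. A cell is *isolated* if the nodal domain containing its central part contains the central part of no other cell.

**Lemma 4.** *Suppose that $\|g\|_{C^2}\le k^C\zeta$ on the annulus, with $\zeta$ exponentially small. Then every nodal domain meeting a slightly smaller annulus contains the central part of a cell, and cells can join only at vertices. There is $C''$ such that, at a vertex where $|g|\ge k^{C''}\zeta^2$, the two cells having the sign of $g$ are joined and the other two are separated.*

*Proof.* Write $H_m^{(1)}(\kappa r)=|H_m^{(1)}|e^{i\pi(y-1/2)}$ and $x=m\theta/\pi$. Then

$$\Psi/|H_m^{(1)}|=\sin\pi x\,\sin\pi y+\tilde g,\qquad\|\tilde g\|_{C^2}\le k^C\zeta.$$

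Away from the vertices, the implicit function theorem shows that the nodal lines are only slightly displaced. In a small disc about a vertex $v$ there is one critical point. It is a nondegenerate saddle with critical value $\tilde g(v)+O(k^C\zeta^2)$. The sign of this value decides which pair of cells is joined. ∎

*Proof of Theorem 2.* Let $\delta\ll\epsilon$ now denote a small accuracy parameter. We choose $\delta$ first, then $\Lambda$ and $\gamma$, then $\eta_0$, and finally let $k\to\infty$. Since $m\ge\epsilon\eta k$, Lemma 2 applies when $\eta$ is large. Interior estimates give the hypothesis of Lemma 4.

(i) *The annulus $s+\delta\le r\le1-\delta$.* For a small $\sigma>0$ put

$$A(r,\theta)=\sum_{l\le\sigma\kappa}a_lH_l^{(1)}(\kappa r)e^{-i\kappa r}\sin l\theta.$$

By (16), $g={\rm Re}(Ae^{i\kappa r})+O(\zeta e^{C_0k-c_0\sigma\kappa})$.

For complex $r$ near $[\epsilon,1]$, Hankel's expansion with its error bound [18] gives $|H_l^{(1)}(\kappa r)e^{-i\kappa r}|\le Ce^{Cl^2/\kappa}$. We choose $\sigma$, independently of $\eta$, so that this is at most $Ce^{c_0l/4}$ for $l\le\sigma\kappa$. Then $|A|\le\zeta e^{2C_0k}$ for $|{\rm Im}\,\theta|\le c_0/4$. The coefficient $a_{l_0}$ shows that $\max|A|\ge\zeta e^{-2C_0k}$ on the annulus.

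Lemma 3 applies to $A/\zeta$ with $K=2C_0k$ and $h\asymp1/\kappa$. The product $Kh=O(1/\eta)$ is small. On a good block $|A|\ge\zeta e^{-C'K}$. For large $\eta$ this is exponentially larger than both the omitted tail and $k^{C''}\zeta^2$.

At the vertices of row $y$ of a good block,

$$\kappa r+\arg A=\alpha+\pi y/b+O(\gamma),$$

where $\alpha$ and $b$ are constant in the block. Call the row *clear* if $|\cos(\alpha+\pi y/b)|\ge\delta$. For $\gamma\ll\delta$, the sign of this cosine governs every crossing of a clear row in Lemma 4.

Remove small neighbourhoods of finitely many rational values of $1/b$, corresponding to radii of total length at most $\delta$. For large $\Lambda\ge1/\delta$, the phases $\alpha+\pi y/b$ in each remaining block are equidistributed modulo $2\pi$ with discrepancy at most $\delta$, uniformly in $\alpha$. Hence all but a fraction $O(\delta)$ of the rows are clear. Two consecutive rows have the same sign with frequency

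$$1-{\rm dist}(1/b,2\mathbb Z)+O(\delta)=D(1/b)+O(\delta).$$

Between two clear rows of the same sign, the cells of the opposite sign are isolated. These are half of the cells in that ring. Every other cell between two clear rows touches a row of its own sign. All cells of that sign along that row are joined in a zigzag, so they account for at most $\Lambda+1$ domains per block. The bad blocks and the unclear rows involve only $O(\delta\kappa^2)$ cells.

There are $m$ cells per ring and $\kappa b\,dr/\pi$ rings in the interval $dr$. The number of domains meeting the annulus is therefore

$$\frac{m\kappa}{2\pi}\int_s^1b\,D(1/b)\,dr+O(\delta\kappa^2)=\frac{\kappa^2}{8}F(s)+O(\delta\kappa^2).$$

All but $O(\delta\kappa^2)$ of them are isolated cells.

(ii) *The region $\delta\le r\le s$.* Here $J_m(\kappa r)$ is positive and increasing. Where $J_m(\kappa r)\ge\zeta e^{\delta m}$, the first term of (15) dominates $g$ and $\partial_\theta g$. The nodal set there consists of $m-1$ arcs, and at most $m$ domains meet this zone.

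Now consider the zone $J_m(\kappa r)\le\zeta e^{-\delta m}$. Choose circles in it, at most $2/\kappa$ apart, on which $|J_{l_0}(\kappa r)|\ge1/\kappa$. No nodal domain fits between two consecutive circles, because the lowest Dirichlet eigenvalue of such a ring exceeds $\kappa^2$.

On each circle, (16) gives $|\Psi|\le\zeta e^{2C_0k}$ for $|{\rm Im}\,\theta|\le\delta$. It also gives $\max|\Psi|\ge\zeta e^{-2C_0k}$ for real $\theta$. By Jensen's formula the circle carries at most $C_\delta k$ zeros, with $C_\delta$ independent of $\eta$. This zone therefore meets $O(C_\delta k\kappa)=O(C_\delta\kappa^2/\eta)$ domains.

By Debye's formula, the ring between the two zones has width $O(\delta^{2/3})$.

(iii) *The remaining domains.* On $r=1$ the first term of (15) again dominates, so at most $m$ domains meet the interface. Any other uncounted domain in the insert lies in a set of area $O(\delta^{2/3})$. By the Faber–Krahn inequality each such domain has area at least $\pi j_{01}^2/\kappa^2$, where $j_{01}$ is the first zero of $J_0$. Their number is thus $O(\delta^{2/3}\kappa^2)$. This proves (11).

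The same inequality shows that at most $\mathcal Ak^2/(\pi j_{01}^2)$ domains lie entirely outside the insert. Since $k=\kappa/\eta$ and $p\to1$ as $\eta\to\infty$, statement (12) follows from (2), (7) and (11), applied with a smaller $\epsilon$. ∎

*Proof of Theorem 3.* Put $\nu=m/k$. It lies in a compact subset of $(d_*,\eta)$. Define

$$W(\lambda,x)=\int_x^{\max(x,\lambda)}{\rm arccosh}(t/x)\,dt.$$

We use the bounds $|J_{\lambda k}(kx)|\le e^{-kW(\lambda,x)}$ and $|Y_{\lambda k}(kx)|\le Ce^{kW(\lambda,x)}$. They are sharp up to powers of $k$ when $\lambda/x$ stays in a compact subset of $(1,\infty)$ [18].

Let $\mathcal Y^*$ be the mirror image of $\mathcal Y$ in the straight wall. Graf's addition theorem gives, for $r<2d$,

$$U:=-\beta\mathcal Y^*=\sum_{l\ge1}b_lJ_l(kr)\sin l\theta,\qquad b_l=-\beta\left[Y_{m+l}(2kd)-(-1)^lY_{m-l}(2kd)\right].$$

In the insert, the $l$th term is at most $C|\beta|e^{k\Phi(l/k)}$, where

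$$\Phi(\lambda)=W(\nu+\lambda,2d)-W(\lambda,1).$$

Differentiation shows that $\Phi$ has a unique maximum, at $\lambda_*=\nu/d_*\in(1,\nu)$. This maximum is nondegenerate, its value is $W(\nu,d_*)$, and $\Phi$ decreases linearly at infinity.

In this proof put $\zeta=|\beta|e^{kW(\nu,d_*)}$. It is exponentially small because $|\beta Y_m(k)|\le k^C$. Let $l_*$ be the integer nearest to $m/d_*$. Let $\mathcal L$ be a band $|l-l_*|\le ck$, narrow enough that $l/k$ stays in a compact subset of $(1,\nu)$.

For $l\in\mathcal L$, let $v_l$ be the wave scattered by the insert from the $l$th term of $U$. It is proportional to $Y_l(kr)\sin l\theta$ outside. Inside, its sum with that term is $a_l^0J_l(\kappa r)\sin l\theta$.

Take a cutoff $\chi$ whose gradient is supported in $1<r<d$, where all these waves decay exponentially. Apply Lemma 1 to $\chi v_l$ and absorb the cutoff error. This proves uniqueness, and hence existence, of $v_l$, together with an upper bound. The Wronskian with $Y_l$ at $r=1$ gives the lower bound $|a_l^0|\ge k^{-C}|b_lJ_l(k)|$. Thus

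$$|a_l^0|\le k^C\zeta e^{-c(l-l_*)^2/k},\qquad|a_{l_*}^0|\ge k^{-C}\zeta.\tag{18}$$

Now apply Lemma 1 to $G-U-\chi\sum_{\mathcal L}v_l$. Its boundary values are $-\beta(\mathcal Y-\mathcal Y^*)$. They vanish on the straight wall. On the rest of $\Gamma$, both the point and its mirror image have modulus at least $R_0$. Since $W(\nu,R_0)<W(\nu,d_*)$, the boundary values are $O(\zeta e^{-ck})$ in the Lipschitz norm. The same bound holds for the sources with $l\notin\mathcal L$ and for the cutoff errors. Consequently, in $C^2$ on compact subsets of the insert,

$$g=\sum_{l\in\mathcal L}a_l^0J_l(\kappa r)\sin l\theta+O(\zeta e^{-ck}).$$

The ratio $\sqrt{1-s^2/(d_*r)^2}\,/\,b(r)$ decreases from $+\infty$, with nonzero derivative, as $r$ increases from $s$. Choose an integer $q$ so large that this ratio equals $2q$ at some $r_0\in(s,1)$, uniformly for $s\in I$.

The function $E=-H_m^{(1)}(\kappa r)/H_m^{(2)}(\kappa r)$ equals 1 on every row of the checkerboard. Define

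$$K_l=\tfrac12\left[H_l^{(1)}(\kappa r)E^{-q}+H_l^{(2)}(\kappa r)E^{q}\right],\qquad A=\sum_{l\in\mathcal L}a_l^0K_l(r)e^{i(l-l_*)\theta}.$$

On the rows $K_l=J_l(\kappa r)$. So at the vertices $g={\rm Im}(Ae^{il_*\theta})+O(\zeta e^{-ck})$.

By Debye's formulas, the two terms of $K_l$ have phases $\pm\kappa\psi_l(r)$, where

$$\psi_l'=\sqrt{1-l^2/(\kappa r)^2}-2qb=O\left(|r-r_0|+\frac{|l-l_*|+1}{k}\right).$$

Let $\delta>0$ be small. For $|r-r_0|$ and $|{\rm Im}\,\theta|$ of order $\delta$, (18) yields

$$|A|\le k^C\zeta\sum_l\exp\left(-c(l-l_*)^2/k+C\delta|l-l_*|+C\delta^2k\right)\le\zeta e^{C\delta^2k},$$

with $C$ independent of $\delta$.

Since $\psi_{l_*}''(r_0)\ne0$, there is a real $r$ within $\delta$ of $r_0$ where $|K_{l_*}|=|H_{l_*}^{(1)}|$. By (18), $|A|\ge k^{-C}\zeta$ at some point of this circle.

Apply Lemma 3 to $A/\zeta$ on the square of side $\delta$ about that point, rescaled to unit size. Here $K=C\delta^2k$ and $h\asymp1/(\delta k)$, so $Kh=O(\delta)$. For small $\delta$, at least half of the blocks are good. On them $|A|$ is exponentially larger than both $\zeta e^{-ck}$ and $k^{C''}\zeta^2$.

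At the vertex $(x,y)$ of a good block,

$$g/|A|=\sin(\alpha+\pi x/d_*)+O(\gamma),$$

with $\alpha$ constant in the block. The number $1/d_*$ is irrational and less than 1. So, for $\Lambda$ large depending only on $d$, every block contains two consecutive columns on which this sine exceeds a fixed positive constant. Take $\gamma$ much smaller than that constant. By Lemma 4, the negative cells between these columns are isolated.

This gives at least $c\delta^2k^2$ nodal domains of the doubled billiard. By reflection and (2), $\aleph_N\ge cN$. ∎

Theorem 2 also determines the fluctuations of the count. The Faber–Krahn inequality bounds $\aleph_N/N$ uniformly for large $N$ and $\eta$, so the exceptional levels do not affect the limiting moments. Consider the variance of $\aleph_{N'}/N'$ over $N\le N'\le2N$. As $N\to\infty$ and then $\eta\to\infty$ outside a null set, it tends to

$$\frac4\pi\int_0^1F^2\sqrt{1-s^2}\,ds-\left(\frac4\pi\int_0^1F\sqrt{1-s^2}\,ds\right)^2>0.$$

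The fluctuations of the count about its mean linear growth therefore have variance of order $N^2$. The percolation model gives $0.05N$.

The proof gives the areas as well. In the same double limit, for fixed $s\in(0,1)$, almost all nodal domains are isolated cells. Such a domain has area asymptotic to $\pi^2/(\kappa^2b\sqrt{1-b^2})$. In units of the smallest possible area $\pi j_{01}^2/\kappa^2$, this is

$$S=\frac{\pi}{j_{01}^2\,b\sqrt{1-b^2}}.$$

The count in step (i) is local in $r$. It shows that $b$ is distributed on $(0,\sqrt{1-s^2})$ with density proportional to $b^2(1-b^2)^{-3/2}D(1/b)$. In the limiting distribution, the fraction of domains with area greater than $S$ is thus of order $S^{-3}$ for large $S$. This corresponds to $\tau=4$, in place of $187/91$.

In summary, a dielectric insert changes the asymptotic statistics of a rough billiard. For every wall and almost every index, a positive fraction of the eigenfunctions is trapped. When the wall has a tooth and the index is large, the nodal count follows the explicit law (10), which is incompatible with a universal value of $\aleph_N/N$. With a straight wall near the insert, counts of order $N$ occur down to arbitrarily weak contrast.

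For the precise cavity of [11] we have proved only Theorem 1. The threshold $\eta_0$ is not explicit, and we do not determine the nodal counts of the levels that are not trapped. Our results do not conflict with the measured wave functions, which were reconstructed from the field near the outer wall, where trapped modes are very weak. They concern the ideal billiard (1), since in a real cavity imperfections may exceed the exponentially small wave that opens the crossings.
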